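\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}

\title[The critical form-bound for strong solutions]{The critical form-bound for strong solutions of SDEs with discontinuous diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
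Let $\sigma$ be a bounded matrix field, measurable in time, such that $\sigma\sigma^\top\geq\kappa I$ and $|\nabla\sigma|$ has form-bound $\nu$. The SDE $dX_t=\sigma(t,X_t)dW_t$ in $\R^d$ was known to have strong solutions for $\nu$ below an unspecified constant. We prove strong existence and unconditional pathwise uniqueness, from every initial point, for $\nu\leq4\kappa/(\sqrt d+4)^2$. This is asymptotically sharp: in high dimensions strong existence can fail for $\nu=(4+\varepsilon)\kappa/d$. The threshold for the existence of a version continuous in the initial point is smaller and has exact order $\kappa/d^2$. Uniqueness in law and the Feller property hold under the dimension-free condition $\nu<\kappa$.
\end{abstract}

\subjclass[2020]{60H10 (primary), 60J60, 35R05, 37H15 (secondary)}
\keywords{Strong solutions, pathwise uniqueness, form-boundedness, discontinuous diffusion coefficients, Lyapunov exponents}

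\maketitle

\section{Introduction and main result}

\subsection{Introduction}
The subject of this paper is the It\^o SDE
\begin{equation}\label{sde}
X^x_{s,t}=x+\int_s^t\sigma(\tau,X^x_{s,\tau})\,dW_\tau,\qquad 0\leq s\leq t\leq T,\quad x\in\R^d,\quad d\geq3.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, and $\sigma:\R^{1+d}\to\R^{d\times d}$ is bounded and Borel measurable, with
\begin{equation}\label{ell}
a:=\sigma\sigma^\top\geq\kappa I\quad\text{on }\R^{1+d},\qquad\kappa>0.
\end{equation}
We assume that $|\nabla\sigma|=(\sum_{i,j,k}|\nabla_k\sigma_{ij}|^2)^{1/2}$ is \textit{form-bounded}: for a.e.\ $t$, we have $\sigma(t,\cdot)\in W^{1,2}_{\loc}$ and
\begin{equation}\label{fb}
\||\nabla\sigma(t,\cdot)|\varphi\|_2^2\leq\nu\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2\qquad\forall\,\varphi\in C_c^\infty(\R^d),
\end{equation}
where $0\leq g\in L^1_{\loc}(\R)$. By Hardy's inequality, this allows $|\nabla\sigma|\leq c|x|^{-1}$, with $\nu=4c^2/(d-2)^2$. The ratio $\nu/\kappa$ does not change under dilations of space and time. We ask how large it can be before strong solutions cease to exist.

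Krylov proved strong solvability when $\nabla\sigma$ has a small Morrey norm, see \cite{Kr2} and the book \cite{Kr3}. For the class \eqref{fb}, Kinzebulatov and Sem\"enov \cite{KiS} constructed weak solutions and a Feller semigroup in the time-homogeneous case. Strong solutions in this class are due to Boutiah and Kinzebulatov \cite[Theorem 1]{BK}, who extended the compactness method of \cite{RZ,KM} to multiplicative noise. They obtain a continuous random field of strong solutions, as a subsequential limit of smooth approximations, and a Feller propagator. They assume that $g$ is constant, that $\nu$ is less than an unspecified constant depending on $d$, $\kappa$ and $\|\sigma\|_\infty$, and that
\begin{equation}\tag{$\mathbf H$}
\sup_y\int_{\R^d}\frac{|\sigma(t,x)-\sigma(s,x)|^2}{(1+|x-y|^2)^{1+d/2}}\,dx\leq C|t-s|^{2\gamma},\qquad|t-s|\leq1,
\end{equation}
for some $\gamma>0$.

Luo and Zhao \cite[Theorem 1.2]{LZ} removed ($\mathbf H$), allowed $g\in L^1$, added a form-bounded drift, and constructed a flow of homeomorphisms. They prove pathwise uniqueness among the solutions that satisfy an $L^2$ occupation estimate. Their threshold for $\nu$ is also unspecified, and it depends on $d$ and on both ellipticity bounds. In the opposite direction, the example of Zvonkin and Krylov \cite{ZK} has no strong solution. Its form-bound in dimension $4$ is $\nu=12\kappa$ \cite[Example 1]{BK}.

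We show that the conclusions of \cite[Theorem 1]{BK} belong to three different ranges of $\nu/\kappa$:
\begin{itemize}
\item[--] uniqueness in law and the Feller property hold for $\nu/\kappa<1$, in every dimension;
\item[--] strong solvability from every point has the critical value $(4+o(1))/d$ as $d\to\infty$;
\item[--] the existence of a continuous random field has a critical value of exact order $1/d^2$.
\end{itemize}
None of the sufficient conditions involves the size of $\|\sigma\|_\infty$ or any regularity in time.

\subsection{Main result}
A solution of \eqref{sde} is \textit{strong} if it is adapted to the completed filtration $\F^W_{s,t}$ of $W_t-W_s$. All uniqueness statements below are unconditional, i.e.\ they refer to all weak solutions. We put $X^x_{s,t}:=x$ for $t<s$.

\begin{definition}
Bounded Borel matrix fields $\sigma_n$, each Lipschitz in $x$ uniformly in $t$, form an \textit{approximation} of $\sigma$ if $\sigma_n\to\sigma$ locally in measure on $\R^{1+d}$, $\sup_n\|\sigma_n\|_\infty<\infty$, and $\sigma_n\sigma_n^\top\geq\kappa'I$ for some $\kappa'>0$. The corresponding solutions, driven by $W$, are denoted by $X^{x,n}_{s,t}$.
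\end{definition}

\begin{theorem}\label{thm1}
Let $d\geq3$, and let $\sigma$ be bounded and satisfy \eqref{ell}, \eqref{fb}. Let $\{\sigma_n\}$ be any approximation of $\sigma$.
\begin{itemize}
\item[(i)] Assume that $\nu<\kappa$. Then, for every $(s,x)$, SDE \eqref{sde} has a weak solution, which is unique in law. For every $s$ and a.e.\ $x$, this solution is strong and pathwise unique. The operators $P^{s,t}f(x):=\E f(X^x_{s,t})$ form a backward Feller propagator on $C_\infty$. For each $f\in C_\infty$, we have $\E f(X^{x,n}_{s,t})\to P^{s,t}f(x)$ uniformly in $(s,t,x)$.

\smallskip
\item[(ii)] Assume that
\begin{equation}\label{main}
\nu\leq\frac{4\kappa}{(\sqrt d+4)^2}.
\end{equation}
Then, for every $(s,x)$, SDE \eqref{sde} has a strong solution, which is pathwise unique. For $|x-x'|\leq1$,
\begin{equation}\label{holder}
\E\sup_{t\leq T}|X^x_{s,t}-X^{x'}_{s',t}|\leq C\big(|x-x'|+|s-s'|^{1/2}\big)^{\frac4{d+4}}.
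\end{equation}
Moreover, $\E\sup_{t\leq T}|X^{x,n}_{s,t}-X^x_{s,t}|^q\to0$ for all $(s,x)$ and all $q\in[1,\infty[$.

\smallskip
\item[(iii)] Assume that $\nu\leq\kappa/(21d^2)$. Then $X^x_{s,t}$ has a modification that is jointly continuous in $(s,t,x)$. Suppose also that the $\sigma_n$ satisfy \eqref{fb} with a common $g$ and a common form-bound $\nu'\leq\kappa'/(21d^2)$. Then $X^{x,n}_{s,t}\to X^x_{s,t}$ locally uniformly in $(s,t,x)$, in probability.
\end{itemize}
\end{theorem}

The next theorem shows that the constant $4$ in the numerator of \eqref{main} and the power $d^2$ in (iii) cannot be improved.

\begin{theorem}\label{thm2}
{\rm(i)} Let $\varepsilon>0$ and $d\geq d_0(\varepsilon)$. There is a time-independent diagonal matrix field $\sigma$, with $(1-\varepsilon)I\leq\sigma\leq(1+\varepsilon)I$, that satisfies \eqref{ell}, \eqref{fb} with
$$
g=0,\qquad\nu\leq\frac{(4+\varepsilon)\kappa}{d},
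$$
and for which \eqref{sde} with $x=0$ has no strong solution on any time interval. If $3$ divides $d$, then $\sigma$ is smooth outside the origin.

{\rm(ii)} There is an absolute constant $C_1$ with the following property. For every sufficiently large $d$, some bounded $\sigma$ satisfies \eqref{ell}, \eqref{fb} and {\rm($\mathbf H$)} with $g=0$ and $\nu\leq C_1\kappa/d^2$, while $x\mapsto X^x_{0,1}$ has no continuous modification.
\end{theorem}

\begin{corollary}
Let $\nu_{\rm str}(d)$ be the supremum of the ratios $\nu/\kappa$ for which \eqref{ell}, \eqref{fb} guarantee a strong solution from every point. Define $\nu_{\rm cont}(d)$ in the same way for a continuous random field of strong solutions. Then
$$
\lim_{d\to\infty}d\,\nu_{\rm str}(d)=4,\qquad\frac1{21}\leq d^2\nu_{\rm cont}(d)\leq C_1\quad\text{for large }d.
$$
\end{corollary}

\begin{remark}
Theorem \ref{thm1} gives all assertions of \cite[Theorem 1]{BK}, without ($\mathbf H$), as soon as $\nu\leq\kappa/(84d^2)$. (The approximations there have $\kappa'=\kappa/4$.) In \cite{BK} ellipticity is required only a.e. One then redefines $\sigma$ on a null set. Our solutions spend no time in that set, so they also solve the original equation.

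When $\nu$ is small in terms of $d$, $\kappa$ and $\|\sigma\|_\infty$, uniqueness in law also follows from the theory of coefficients with small mean oscillation, see \cite{Kr3}. No such smallness is available in the ranges (i) and (ii).
\end{remark}

\begin{remark}
We do not find the value of $\nu_{\rm str}(d)$ for a fixed $d$, and we do not claim that the condition in Theorem \ref{thm1}(i) is optimal. Unlike \cite{Kr3,LZ}, we consider only equations without drift.
\end{remark}

\subsection{About the proofs}
1.~The constants come from one integral inequality, Proposition \ref{key}. The energy estimates of \cite{BK,LZ} treat the divergence of $a$ as a drift, and its form-bound involves $d$ and $\|\sigma\|_\infty$. Instead, we split off from $a$ almost all of $\kappa I$, and apply the weighted Bochner identity to the square root of the remainder. This gives a bound on the Fisher information, by the entropy method (cf.\ \cite{BKRS}), and a bound on exponential moments of $\int|\nabla\sigma|^2(t,X_t)dt$.

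2.~For uniqueness we show that a solution with finite Fisher information coincides with \textit{every} other solution. We use the logarithmic functional of Crippa and De Lellis \cite{CD}, which Champagnat and Jabin \cite{CJ} applied to SDEs under hypotheses on both solutions. Arguments that need information on only one trajectory are known for ODEs \cite{BCD}. Here the second solution is handled by a Poincar\'e inequality for its occupation measure, Lemma \ref{poinc}. Its proof uses an iteration over scales in the spirit of \cite{Ca}.

3.~Mollifying $\sigma$ can lower the ellipticity constant. We therefore regularize with additional noise, which keeps both $\kappa$ and $\nu$, and differentiate the solution in the regularization parameter. As in \cite{BK}, a stochastic Gronwall argument (cf.\ \cite{Sch}) reduces the estimate to an exponential moment. Malliavin calculus is not needed.

4.~Luo and Zhao \cite[Theorem 1.4]{LZ} ruled out strong solutions, for additive noise and a large drift, by finding a positive Lyapunov exponent in self-similar variables. Theorem \ref{thm2}(i) rests on the same principle. The new point is a mechanism that attains the sharp constant. In high dimensions, a small change of the variances acts on the radial variables as a drift, and we use this drift to stretch and fold. SDEs without a continuous version were constructed, for a different reason, by Li and Scheutzow \cite{LS}. In Theorem \ref{thm2}(ii) the digits of the initial point serve as a control.

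\section{Notations and auxiliary results}

\subsection{Notations}
We write $\langle f\rangle=\int_{\R^d}f\,dx$. For matrices, $|A|$ is the Hilbert--Schmidt norm and $A\cdot B$ is the corresponding inner product. Square brackets $[M]$, $[M,M']$ denote quadratic variation and covariation. The space $C_\infty$ consists of the continuous functions on $\R^d$ vanishing at infinity. Put
$$
V:=|\nabla\sigma|^2,\qquad\mathcal I(p):=4\|\nabla\sqrt p\|_2^2,\qquad\rho(x):=c_de^{-\sqrt{1+|x|^2}},\quad\langle\rho\rangle=1.
$$

In the proof of Theorem \ref{thm1} we assume, after a linear time change, that $\kappa=1$. We also assume that $\nu>0$, that $g\in L^1(\R)$, and that $\sigma(t,\cdot)=I$ for $t\notin[0,T]$ and for the null set of $t$ where \eqref{fb} fails. In Sections \ref{pde_sect}--\ref{strong_sect}, constants $C$ may depend on $d$, $\nu$, $\|g\|_1$, $\|\sigma\|_\infty$, $T$ and the fixed exponents. They never depend on the scale $\theta$.

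\subsection{Classical estimates}
Let $Y$ be a continuous martingale in $\R^d$, up to its initial value, with $cI\leq d[Y]_t/dt\leq c^{-1}I$. Krylov's estimate \cite[Ch.\,2]{Kr1} states that, for each stopping time $\tau$ and Borel $F\geq0$,
\begin{equation}\label{kr}
\E\Big[\int_\tau^{\tau+L}F(t,Y_t)\,dt\,\Big|\,\F_\tau\Big]\leq C(d,c,L)\|F\|_{L^{d+1}(\R^{1+d})}.
\end{equation}
We use the following standard consequence, see \cite[Sect.\,2.6]{Kr1}.
\begin{itemize}
\item[(S)] Weak solutions of \eqref{sde} exist. Let $a_n\to a$ locally in measure, with common two-sided ellipticity bounds, and let the initial times and initial laws converge. Then the solutions of the martingale problems for $a_n$ are tight, and every limit point solves the martingale problem for $a$. If $\sigma_n\to\sigma$ locally in measure, the same holds for the pairs consisting of a solution and its Brownian motion.
\end{itemize}
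We also use two facts about equations with bounded measurable uniformly elliptic $a$. Bounded solutions of $\partial_tu+\frac12a\cdot\nabla^2u=0$ satisfy an interior H\"older estimate that depends only on $d$ and the ellipticity bounds \cite{KS}. The fundamental solution of a divergence form equation with bounded drift has a Gaussian upper bound for times up to $1$, with constants that depend only on $d$ and the bounds on the coefficients \cite{Ar}.

The next lemma is a variant of Cherny's theorem \cite{Ch}.

\begin{lemma}\label{discard}
Assume that uniqueness in law holds from $(s,x)$. Let $\mathcal G$ be a $\sigma$-algebra independent of $W$, and let $X$ be a solution adapted to $\mathcal G\vee\F^W_{s,t}$. Then $X$ is strong, and pathwise uniqueness holds from $(s,x)$.
\end{lemma}

\begin{proof}
Since $dW=\sigma^{-1}(t,X)dX$, the joint law of a solution and its Brownian increments is unique. For $G\in\mathcal G$ of positive probability, $(X,W)$ is a solution under $\PP(\cdot\mid G)$ as well. Hence $(X,W-W_s)$ is independent of $\mathcal G$, and
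$$X_t=\E[X_t\mid\mathcal G\vee\F^W_{s,t}]=\E[X_t\mid\F^W_{s,t}].$$
By uniqueness of the joint law, every solution is the same function of its Brownian motion.
\end{proof}

\subsection{A regularization that preserves $\kappa$ and $\nu$}
Fix a probability density $\eta\in C_c^\infty(B_1)$ and an orthonormal basis $e_0=1,e_1,e_2,\dots$ of $L^2(\eta\,dz)$. For $0<\theta\leq1$ put
$$
\Sigma^\theta=(\Sigma^\theta_0,\Sigma^\theta_1,\dots),\qquad\Sigma^\theta_k(t,x):=\int\sigma(t,x+\theta z)e_k(z)\eta(z)\,dz.
$$
By Parseval's identity,
$$
a_\theta:=\Sigma^\theta(\Sigma^\theta)^\top=\int a(t,x+\theta z)\eta(z)dz\geq I,\qquad V_\theta:=|\nabla\Sigma^\theta|^2=\int V(t,x+\theta z)\eta(z)dz.
$$
Both functions are smooth in $(\theta,x)$. Applying \eqref{fb} to translates of $\sqrt p$, and to a cutoff function at scale $\theta$, we get
\begin{equation}\label{Vth}
\langle V_\theta(t,\cdot)p\rangle\leq\frac\nu4\mathcal I(p)+g(t)\langle p\rangle,\qquad V_\theta(t,x)\leq C(\theta^{-2}+g(t)).
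\end{equation}
Integration along segments and the Cauchy--Schwarz inequality give
\begin{equation}\label{lip}
|\Sigma^{\theta'}(t,x')-\Sigma^\theta(t,x)|^2\leq\big(|x'-x|+|\theta'-\theta|\big)^2\int_0^1V_{\theta+u(\theta'-\theta)}\big(t,x+u(x'-x)\big)du.
\end{equation}
So $\Sigma^\theta$ is Lipschitz in $x$, with a constant that is square integrable in time. Let $W^0=W,W^1,\dots$ be independent Brownian motions in $\R^d$. We denote by $X^{x,\theta}_{s,t}$ the unique solution of
\begin{equation}\label{sde_th}
X^{x,\theta}_{s,t}=x+\sum_{k\geq0}\int_s^t\Sigma^\theta_k(\tau,X^{x,\theta}_{s,\tau})\,dW^k_\tau.
\end{equation}
Its generator is $\frac12a_\theta\cdot\nabla^2$.

\section{PDE estimates}\label{pde_sect}

\subsection{The basic inequality}
For $1<r<\infty$ set
$$
B_r:=\frac r{r-1}\Big(1+\frac d{r-1}\Big),\qquad\text{and}\qquad B_\infty:=1.
$$

\begin{proposition}\label{key}
Let $1<r\leq\infty$ and $B_r\nu<1$. Let $p>0$ be smooth and integrable, and assume that $\ell:=\nabla\log p$ and $\nabla\ell$ are bounded. Then, for every $t$,
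$$
\Big\langle p\Big(a_\theta\cdot\nabla\ell+\frac1r\,a_\theta\ell\cdot\ell\Big)\Big\rangle\leq-\Big(1-\frac1r\Big)\big(1-\sqrt{B_r\nu}\big)\mathcal I(p)+Cg(t)\langle p\rangle.
$$
\end{proposition}

\begin{proof}
Put $\delta:=\frac12\sqrt{B_r\nu}<\frac12$, and write $a_\theta=(1-\delta)I+u^2$ with $u$ symmetric and positive definite. The matrix $u$ has bounded spatial derivatives of all orders. By Lemma \ref{matrix} in the appendix,
\begin{equation}\label{root}
|\nabla u|^2\leq\delta^{-1}V_\theta.
\end{equation}
The left-hand side of the proposition is linear in $a_\theta$. Since $\langle p\Div\ell\rangle=-\mathcal I(p)$, the term $(1-\delta)I$ contributes $-(1-\delta)(1-\frac1r)\mathcal I(p)$.

Next, $u^2$ is the sum of $v\otimes v$ over the columns $v$ of $u$. For such a column put $D:=\Div v$ and $Y:=v\cdot\ell$, so that $\Div(pv)=p(D+Y)$. Then
\begin{align*}
\langle p(D+Y)^2\rangle&=-\big\langle p\big(v\cdot\nabla D+(v\cdot\nabla v)\cdot\ell+(v\otimes v)\cdot\nabla\ell\big)\big\rangle\\
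&=\big\langle p\big(\tr[(\nabla v)^2]-(v\otimes v)\cdot\nabla\ell\big)\big\rangle.
\end{align*}
In the second line we integrated the middle term by parts, using $\Div(v\cdot\nabla v)=\tr[(\nabla v)^2]+v\cdot\nabla D$. Now $Y^2/r-(D+Y)^2\leq D^2/(r-1)$, $D^2\leq d|\nabla v|^2$ and $\tr[(\nabla v)^2]\leq|\nabla v|^2$. Therefore
$$
\Big\langle p\Big((v\otimes v)\cdot\nabla\ell+\frac{Y^2}r\Big)\Big\rangle\leq\Big(1+\frac d{r-1}\Big)\langle p|\nabla v|^2\rangle.
$$
Sum over the columns and apply \eqref{root} and \eqref{Vth}. The total coefficient of $\mathcal I(p)$ is
$$
-\Big(1-\frac1r\Big)\Big(1-\delta-\frac{B_r\nu}{4\delta}\Big)=-\Big(1-\frac1r\Big)\big(1-\sqrt{B_r\nu}\big).\qedhere
$$
\end{proof}

\subsection{Fisher information and exponential moments}
The linear parabolic equations in this subsection have coefficients that are bounded together with all their spatial derivatives. A solution with initial or terminal value $1$ is therefore bounded above and below by positive constants, is Lipschitz in $t$, and has bounded spatial derivatives. These bounds depend on $\theta$ and serve only to justify the calculations.

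\begin{proposition}\label{fisher}
Let $\nu<1$ and $s<T$. There is a weak solution $X$ on $[s,T]$ with initial density $\rho$, such that the densities $p_t$ of $X_t$ exist for a.e.\ $t$ and satisfy
\begin{equation}\label{fin}
\int_s^T\mathcal I(p_t)\,dt<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be the density of the solution of \eqref{sde_th} started from the density $\rho$. Then $p/\rho$ solves an equation of the type just described. By Proposition \ref{key} with $r=\infty$,
$$
\frac d{dt}\langle p\log p\rangle=\frac12\langle p\,a_\theta\cdot\nabla^2\log p\rangle\leq-\frac{1-\sqrt\nu}2\,\mathcal I(p)+Cg(t).
$$
Also $\langle p_T\log p_T\rangle\geq\langle p_T\log\rho\rangle\geq-C$, because the first moments are bounded. Thus $\int_s^T\mathcal I(p_t)dt\leq C$. Let $\theta\downarrow0$ along a subsequence. The assertion follows from (S), Fatou's lemma and the lower semicontinuity of $\mathcal I$ under weak convergence.
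\end{proof}

\begin{proposition}\label{fk}
Let $1<r<\infty$ and $\lambda>0$ satisfy
\begin{equation}\label{cond}
\sqrt{B_r\nu}+\frac{r^2}{2(r-1)}\,\lambda\nu<1.
\end{equation}
Then, for all $(s,x)$ and $0<\theta\leq1$,
$$
\E\exp\Big(\lambda\int_s^TV_\theta(t,X^{x,\theta}_{s,t})\,dt\Big)\leq C\theta^{-d/r}.
$$
\end{proposition}

\begin{proof}
By monotone convergence we may replace $\lambda V_\theta$ by $U:=\lambda V_\theta\mathbf 1_{\{g(t)\leq N\}}$, provided that the bound is independent of $N$. The resulting expectation $w(s,x)$ solves
$$
\partial_sw+\tfrac12a_\theta\cdot\nabla^2w+Uw=0,\qquad w(T,\cdot)=1.
$$
Fix $y\in\R^d$, and put $p:=w^r\rho(\cdot-y)$, $\ell:=\nabla\log p$ and $\ell_0:=\nabla\log\rho(\cdot-y)$. Both $\ell_0$ and $\nabla\ell_0$ are bounded. So, for $1<r_1<r$,
$$
\frac rw\,a_\theta\cdot\nabla^2w=a_\theta\cdot\nabla(\ell-\ell_0)+\frac1r\,a_\theta(\ell-\ell_0)\cdot(\ell-\ell_0)\leq a_\theta\cdot\nabla\ell+\frac1{r_1}a_\theta\ell\cdot\ell+C.
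$$
For $r_1$ close to $r$, Proposition \ref{key} and \eqref{Vth} yield
$$
-2\frac d{ds}\langle p\rangle\leq-\Big[\Big(1-\frac1{r_1}\Big)\big(1-\sqrt{B_{r_1}\nu}\big)-\frac{r\lambda\nu}2\Big]\mathcal I(p)+C(1+g(s))\langle p\rangle,
$$
and the bracket is positive by \eqref{cond}. Hence $\langle w^r(s,\cdot)\rho(\cdot-y)\rangle\leq C$ for all $s$ and $y$.

It remains to turn this into a pointwise bound. By \eqref{Vth}, the integral of $\sup_xU$ over a time interval of length $\theta^2$ is at most $C$. This settles the case $s+\theta^2\geq T$. Otherwise we use $|\nabla a_\theta|\leq C/\theta$. After parabolic rescaling by $\theta$, the generator is in divergence form with bounded drift, so the Gaussian upper bound applies. By the Markov property and Jensen's inequality,
$$
w^r(s,x)\leq C\,\E\,w^r(s+\theta^2,X^{x,\theta}_{s,s+\theta^2})\leq C\theta^{-d}\int w^r(s+\theta^2,y)e^{-c|y-x|^2/\theta^2}dy\leq C\theta^{-d}.\qedhere
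$$
\end{proof}

\section{Proof of Theorem \ref{thm1}(\textit{i}): uniqueness and the Feller propagator}

\subsection{A Poincar\'e inequality along an arbitrary solution}
In this subsection and the next, $\nu$ is any finite number. Let $\sigma_{[\theta]}(t,x)$ be the average of $\sigma(t,\cdot)$ over the cell of the lattice $\theta\mathbb Z^d$ that contains $x$. Set
$$\Pi_\theta:=\{(t,z):|t|\leq16\theta^2,\ |z|\leq4\sqrt d\,\theta\}.$$

\begin{lemma}\label{poinc}
There is $C=C(d,\|\sigma\|_\infty)$ such that, for every weak solution $Y$ on $[s,T]$, every stopping time $\tau\in[s,T]$ and every $\theta>0$,
$$
\E\int_s^\tau|\sigma-\sigma_{[\theta]}|^2(t,Y_t)\,dt\leq C\theta^2\Big(1+\E\int_s^\tau\fint_{\Pi_\theta}V\big((t,Y_t)+h\big)\,dh\,dt\Big).
$$
\end{lemma}

\begin{proof}
Put $\mu(A):=\E\int_s^\tau\mathbf 1_A(t,Y_t)dt$. This measure is absolutely continuous by \eqref{kr}. A cube of size $R$ is a set $Q=\,]t_0-R^2,t_0]\times D$, where $D$ is a cube in $\R^d$ with side $R$. Let $cQ:=\,]t_0-c^2R^2,t_0]\times cD$, with $cD$ concentric with $D$, and put
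$$
e(Q):=R^{-d}\int_{4Q}V.
$$
In Steps 1--3, all cubes satisfy $4Q\subset\{t>s\}$.

\textbf{Step 1.} Take a smooth non-negative cutoff that equals $1$ on $\overline{3Q}$ and vanishes near the bottom and the sides of $4Q$. Apply It\^o's formula to it up to the minimum of $\tau$, $t_0$ and the hitting time of $\overline{3Q}$. This gives
\begin{equation}\label{hit}
\PP\big((t,Y_t)\in\overline{3Q}\text{ for some }t\leq\tau\big)\leq CR^{-2}\mu(4Q).
\end{equation}

\textbf{Step 2.} We claim that there are $\varepsilon_0>0$ and $\lambda\in\,]0,\frac12]$, with $1/\lambda$ an integer, such that
\begin{equation}\label{decay}
e(Q)\leq\varepsilon_0,\quad Q'\subset Q\text{ of size }\lambda R\qquad\Longrightarrow\qquad\mu(4Q')\leq\lambda^{d+1}\mu(4Q).
\end{equation}
By scaling, let $R=1$. We work in $\{t\leq t_0\}$. For small $\lambda$, choose a smooth $F$ with $\mathbf 1_{4Q'}\leq F\leq\mathbf 1_{\frac32Q}$ and $\int F\leq C\lambda^{d+2}$. Let $\bar a(t)$ be the average of $a(t,\cdot)$ over $4D$, and let $\psi\geq0$ solve
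$$
\partial_t\psi+\tfrac12\bar a(t)\cdot\nabla^2\psi=-F,\qquad\psi(t_0,\cdot)=0.
$$
The kernel of this equation is Gaussian. Hence $\psi+|\nabla\psi|\leq C\lambda^{d+2}$ outside $2Q$, and $\psi$, $\nabla\psi$, $\nabla^2\psi$ are bounded by $C_\lambda$ everywhere. Take a smooth $\chi$ with $\mathbf 1_{2Q}\leq\chi\leq\mathbf 1_{3Q}$. By It\^o's formula,
$$
0\leq\E(\chi\psi)(\tau\wedge t_0,Y_{\tau\wedge t_0})\leq-\mu(4Q')+C\lambda^{d+2}\mu(4Q)+C_\lambda\int_{3Q}|a-\bar a|\,d\mu.
$$
We apply \eqref{kr} at the hitting time of $\overline{3Q}$, then \eqref{hit}, and then the usual Poincar\'e inequality together with the boundedness of $a$:
$$
\int_{3Q}|a-\bar a|\,d\mu\leq C\mu(4Q)\|a-\bar a\|_{L^{d+1}(4Q)}\leq C\mu(4Q)\,\varepsilon_0^{\frac1{d+1}}.
$$
Choosing first $\lambda$ and then $\varepsilon_0$ small, we obtain \eqref{decay}.

\textbf{Step 3.} Call $Q$ good if $e(Q)\leq\varepsilon_0$, and bad otherwise. Put $R_k:=\lambda^k\theta$. The lattices $R_k^2\mathbb Z\times R_k\mathbb Z^d$ define nested partitions into cubes. Fix such a cube $Q_0$ of size $\theta$. Let $\mathcal T_k$ be the set of its subcubes of size $R_k$ whose ancestors of sizes $R_0,\dots,R_{k-1}$ are all good. By \eqref{decay} and the bounded overlap of the sets $4Q\subset4Q_0$,
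\begin{equation}\label{tree}
\mu(4Q)\leq\lambda^{k(d+1)}\mu(4Q_0)\quad(Q\in\mathcal T_k),\qquad\sum_{Q\in\mathcal T_k}e(Q)\leq C\lambda^{-kd}e(Q_0).
\end{equation}
At a given point of $Q_0$, telescope $\sigma-\sigma_{[\theta]}$ down to the first bad cube containing the point. If there is none, use $\sigma_{[R_k]}\to\sigma$ a.e. We find that $|\sigma-\sigma_{[\theta]}|\leq\sum_kh_k$ a.e.\ on $Q_0$, where
$$
h_k:=\sum_{Q\in\mathcal T_k}\mathbf 1_Q\Big(|\sigma_{[R_{k+1}]}-\sigma_{[R_k]}|+2\|\sigma\|_\infty\mathbf 1_{\{Q\text{ bad}\}}\Big).
$$
On a cube $Q\in\mathcal T_k$ with base $D$, the Poincar\'e inequality gives
$$|\sigma_{[R_{k+1}]}-\sigma_{[R_k]}|^2(t,x)\leq CR_k^{2-d}\int_DV(t,y)\,dy.$$
By \eqref{hit}, $\PP(t\leq\tau,\,Y_t\in D)\leq CR_k^{-2}\mu(4Q)$ at all times $t$ of $Q$. Also, $\mathbf 1_{\{Q\text{ bad}\}}\leq e(Q)/\varepsilon_0$. Therefore $\int_Qh_k^2\,d\mu\leq Ce(Q)\mu(4Q)$. By \eqref{tree}, $\int h_k^2\,d\mu\leq C\lambda^ke(Q_0)\mu(4Q_0)$. Minkowski's inequality now yields
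$$
\int_{Q_0}|\sigma-\sigma_{[\theta]}|^2d\mu\leq Ce(Q_0)\mu(4Q_0).
$$

\textbf{Step 4.} Sum over $Q_0$, using $\sum_{Q_0}e(Q_0)\mathbf 1_{4Q_0}\leq C\theta^2\fint_{\Pi_\theta}V(\cdot+h)dh$. The cubes for which $4Q_0\not\subset\{t>s\}$ lie in $\{t\leq s+16\theta^2\}$. They contribute at most $C\theta^2$, since $\sigma$ is bounded.
\end{proof}

\subsection{Comparison with a solution of finite Fisher information}

\begin{proposition}\label{ws}
Let $X$ and $Y$ be solutions on $[s,T]$ with the same filtration, the same Brownian motion and $X_s=Y_s$. If $X$ satisfies \eqref{fin}, then $X=Y$ a.s.
\end{proposition}

\begin{proof}
Put $f:=|\nabla\sigma|$ and $\varphi:=\sqrt p$, extended by zero to $t\notin[s,T]$. Then $\varphi\in L^2(\R,W^{1,2})$ and $\|\varphi(t)\|_2\leq1$. By \eqref{fb},
$$
\mathcal E:=\E\int_s^Tf^2(t,X_t)dt=\|f\varphi\|^2_{L^2(\R^{1+d})}<\infty.
$$
Let $T_h$ denote translation by $h\in\R^{1+d}$. We have
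$$
(T_hf-f)\varphi=T_h\big(f(T_{-h}\varphi-\varphi)\big)+\big(T_h(f\varphi)-f\varphi\big).
$$
Both terms tend to zero in $L^2(\R^{1+d})$ as $h\to0$. For the first one, use \eqref{fb}, the continuity of translations in $L^2(\R,W^{1,2})$, and dominated convergence in the term containing $g$. Thus
\begin{equation}\label{transl}
\lim_{h\to0}\E\int_s^T\omega_h^2(t)\,dt=0,\qquad\omega_h(t):=|f((t,X_t)+h)-f(t,X_t)|.
\end{equation}

Fix $K\geq1$. Put $Z:=Y-X$ and $\tau:=\inf\{t:|Z_t|\geq K\theta\}\wedge T$. For $t\leq\tau$,
$$
\fint_{\Pi_\theta}V((t,Y_t)+h)\,dh\leq2f^2(t,X_t)+C_K\fint_{\Pi_{2K\theta}}\omega_h^2(t)\,dh.
$$
So, by Lemma \ref{poinc} and \eqref{transl},
\begin{equation}\label{part1}
\limsup_{\theta\downarrow0}\ \theta^{-2}\,\E\int_s^\tau|\sigma-\sigma_{[\theta]}|^2(t,Y_t)\,dt\leq C(1+\mathcal E),
\end{equation}
with $C$ independent of $K$.

For a.e.\ $(t,x,z)$ we have $|\sigma(t,x+z)-\sigma(t,x)|\leq|z|\int_0^1f(t,x+uz)du$. Take $x=X_t$, and average over the $z$ for which $x+z$ lies in the lattice cell of $Y_t$. For a.e.\ $t\leq\tau$, a.s.,
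\begin{equation}\label{part2}
\frac{|\sigma_{[\theta]}(t,Y_t)-\sigma(t,X_t)|}{|Z_t|+\sqrt d\,\theta}\leq f(t,X_t)+C_K\fint_{|z|\leq(K+\sqrt d)\theta}\int_0^1\omega_{(0,uz)}(t)\,du\,dz.
\end{equation}
By It\^o's formula,
$$
\E\log\Big(1+\frac{|Z_\tau|^2}{\theta^2}\Big)\leq\E\int_s^\tau\frac{|\sigma(t,Y_t)-\sigma(t,X_t)|^2}{\theta^2+|Z_t|^2}\,dt.
$$
Let $\theta\downarrow0$ with $K$ fixed, and use \eqref{transl}--\eqref{part2}. The terms containing $C_K$ disappear, and we obtain
$$
\log(1+K^2)\,\PP\big(\sup_t|Z_t|>0\big)\leq C(1+\mathcal E).
$$
It remains to let $K\to\infty$.
\end{proof}

\subsection{End of the proof}
Let $\nu<1$.

\textbf{Step 1: absolutely continuous initial laws.} Let $X$ be the solution from Proposition \ref{fisher}, and let $Y$ be any solution with initial density $\rho$ at time $s$. The Yamada--Watanabe construction \cite{YW} realizes them with the same initial value and the same Brownian motion, conditionally independent given these. By Proposition \ref{ws}, $X=Y$. So the law is unique for the initial density $\rho$.

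Taking for $Y$ a copy of $X$, we see that $X$ is a function of $X_s$ and $W-W_s$. Conditioning on $X_s=x$ gives a strong solution for a.e.\ $x$. Denote its law by $\PP_x$.

Now let a solution have an arbitrary initial density $\pi$, and let $\mathbf Q_x$ be its conditional laws given the initial point. Mix, with weight $\rho$, the laws $\mathbf Q_x$ on $\{\pi>0\}$ and the laws $\PP_x$ on $\{\pi=0\}$. The result is a solution with initial density $\rho$. Hence $\mathbf Q_x=\PP_x$ a.e.\ on $\{\pi>0\}$, and the law is unique for $\pi$ as well.

\textbf{Step 2: all initial points.} Fix $t\leq T$ and $f\in C_c^\infty$, and put $u_\theta(s,x):=\E f(X^{x,\theta}_{s,t})$. By the interior H\"older estimate, a subsequence of $u_\theta$ converges locally uniformly on $]-\infty,t[\,\times\R^d$ to a bounded continuous function $u$.

Let $Y$ be any solution from $(s_0,x_0)$, where $s_0<t$. By \eqref{kr}, $Y_s$ has a density for a.e.\ $s>s_0$. For such $s<t$, Step 1 and (S) give
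$$
\E f(Y_t)=\lim_{\theta\downarrow0}\E u_\theta(s,Y_s)=\E u(s,Y_s).
$$
Letting $s\downarrow s_0$, we get $\E f(Y_t)=u(s_0,x_0)$. So the one-dimensional marginals are unique from every initial point. This implies uniqueness in law and the Markov property \cite[Sect.\,6.2]{SV}. By Lemma \ref{discard}, pathwise uniqueness holds wherever a strong solution exists.

\textbf{Step 3: the propagator.} Let $f\in C_\infty$ and $(s_n,t_n,x_n)\to(s,t,x)$. By (S) and uniqueness, both $P^{s_n,t_n}f(x_n)$ and $\E f(X^{x_n,n}_{s_n,t_n})$ converge to $P^{s,t}f(x)$. Since the coefficients are uniformly bounded, $P^{s,t}f(x)$ and $\E f(X^{x,n}_{s,t})$ tend to $0$ as $|x|\to\infty$, uniformly in $s,t,n$. These two facts give $P^{s,t}C_\infty\subset C_\infty$, strong continuity in $(s,t)$, and the asserted uniform convergence. \qed

\section{Proof of Theorem \ref{thm1}(\textit{ii}),(\textit{iii}): strong existence}\label{strong_sect}

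For a process $Z$, write $\|Z\|_{(q)}:=(\E\sup_{t\leq T}|Z_t|^q)^{1/q}$.

\begin{proposition}\label{mom}
Let $q\geq1$ and $r>1$. Assume that \eqref{cond} holds with $\lambda=q(2q-1)$, and that $\alpha:=1-\frac d{2qr}>0$. Then \eqref{sde} has a pathwise unique strong solution from every $(s,x)$. For $|x-x'|\leq1$,
$$
\|X^{x,\theta}_{s,\cdot}-X^x_{s,\cdot}\|_{(q)}\leq C\theta^\alpha,\qquad\|X^x_{s,\cdot}-X^{x'}_{s',\cdot}\|_{(q)}\leq C\big(|x-x'|+|s-s'|^{1/2}\big)^\alpha.
$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $\lambda'>\lambda$ for which \eqref{cond} still holds. Put
\begin{gather*}
Z_t:=X^{x',\theta'}_{s,t}-X^{x,\theta}_{s,t},\qquad h:=|x'-x|+|\theta'-\theta|,\qquad N_t:=|Z_t|^2+Kh^2,\\
A_t:=\int_s^t\int_0^1V_{\theta+u(\theta'-\theta)}(\tau,X^{x,\theta}_{s,\tau}+uZ_\tau)\,du\,d\tau,
\end{gather*}
where $K$ is a large constant. By \eqref{lip},
$$\tr d[Z]\leq(|Z|+h)^2dA\leq(1+K^{-1})N\,dA.$$
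By It\^o's formula, the drift of $N^q$ is at most $q(2q-1)N^{q-1}\tr d[Z]$. So $S:=N^qe^{-\lambda(1+K^{-1})A}$ is a non-negative supermartingale, with $S_s\leq Ch^{2q}$.

The maximal inequality $\PP(\sup S\geq u)\leq S_s/u$ gives $\|\sup S^{1/2}\|_{L^\beta(\Omega)}\leq C_\beta h^q$ for $1<\beta<2$. Choose $K$ and $\beta$ so that $\beta'\lambda(1+K^{-1})/2=\lambda'$, where $\beta'>2$ is the conjugate exponent. By H\"older's inequality and $A\geq0$,
$$
\|Z\|_{(q)}^q\leq Ch^q\big(\E e^{\lambda'A_T}\big)^{1/\beta'}\leq Ch^q\big(\E e^{\lambda'A_T}\big)^{1/2}.
$$

Let $(x',\theta')\to(x,\theta)$. By \eqref{Vth}, $A_T$ stays bounded by a constant, so $\|Z\|_{(q)}\to0$. Then $A_T\to\int_s^TV_\theta(t,X^{x,\theta}_{s,t})dt$ in probability. Proposition \ref{fk} gives
$$
\limsup_{h\to0}h^{-1}\|Z\|_{(q)}\leq C\theta^{-\frac d{2qr}}=C\theta^{\alpha-1}.
$$
Integrating this bound on the local Lipschitz constant along segments, we obtain, for $\theta'<\theta$,
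\begin{equation}\label{two}
\|X^{x,\theta}_{s,\cdot}-X^{x,\theta'}_{s,\cdot}\|_{(q)}\leq C\theta^\alpha,\qquad\|X^{x,\theta}_{s,\cdot}-X^{x',\theta}_{s,\cdot}\|_{(q)}\leq C\theta^{\alpha-1}|x-x'|.
\end{equation}

\textbf{Step 2.} By \eqref{two}, $X^\theta:=X^{x,\theta}_{s,\cdot}$ converges as $\theta\downarrow0$ to a process $X$, at the asserted rate. The function
$$
|\Sigma^\theta-(\sigma,0,0,\dots)|^2(t,x)=\int|\sigma(t,x+\theta z)-\sigma(t,x)|^2\eta(z)\,dz
$$
is bounded and tends to $0$ locally in measure. By \eqref{kr}, its expected integral along $X^\theta$ tends to $0$. The occupation bound \eqref{kr} with $\tau=s$ passes to $X$. Approximating $\sigma$ by continuous functions in $L^{d+1}_{\loc}$, we also get $\E\int|\sigma(t,X^\theta_t)-\sigma(t,X_t)|^2dt\to0$.

So we can pass to the limit in \eqref{sde_th}, and $X$ solves \eqref{sde}. Condition \eqref{cond} implies $\nu<1$, so the law is unique. By Lemma \ref{discard}, with $\mathcal G$ generated by $W^1,W^2,\dots$, the solution $X$ is strong and pathwise unique.

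\textbf{Step 3.} Let $s<s'$. Apply the second bound in \eqref{two} conditionally at time $s'$, and the BDG inequality on $[s,s']$. This gives $\|X^{x,\theta}_{s,\cdot}-X^{x,\theta}_{s',\cdot}\|_{(q)}\leq C\theta^{\alpha-1}|s-s'|^{1/2}$. Hence, with $D:=|x-x'|+|s-s'|^{1/2}$,
$$
\|X^x_{s,\cdot}-X^{x'}_{s',\cdot}\|_{(q)}\leq C(\theta^\alpha+\theta^{\alpha-1}D).
$$
Take $\theta=D\wedge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Take $q=1$ and $r=\frac d2+2$. Then $\lambda=1$, $\alpha=\frac4{d+4}$, and
$$
B_r=\frac{(d+4)(3d+2)}{(d+2)^2}\leq4,\qquad\frac{2r^2}{r-1}=d+6+\frac4{d+2}<d+4\sqrt d\qquad(d\geq3).
$$
Under \eqref{main}, the left-hand side of \eqref{cond} is therefore less than
$$
\frac4{\sqrt d+4}+\frac{d+4\sqrt d}{(\sqrt d+4)^2}=1.
$$
Proposition \ref{mom} gives strong existence, pathwise uniqueness and \eqref{holder}.

Write $X^x_{s,\cdot}=\Phi(W)$. By (S) and uniqueness, $(X^{x,n}_{s,\cdot},W)\to(\Phi(W),W)$ in law. Approximating $\Phi$ in probability by continuous maps, we conclude that $X^{x,n}_{s,\cdot}\to\Phi(W)$ in probability. All moments are bounded uniformly in $n$, so the convergence holds in every $L^q$.
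\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(iii)]
Take $q=2d$ and $r=2$. Then $\lambda<8d^2$, $B_2=2(d+1)$ and $\alpha q=\frac74d$. For $\nu\leq1/(21d^2)$ and $d\geq3$, the left-hand side of \eqref{cond} is at most $\sqrt{8/189}+16/21<1$. Hence
$$
\E\sup_t|X^x_{s,t}-X^{x'}_{s',t}|^{2d}\leq C\big(|x-x'|^{7d/4}+|s-s'|^{7d/8}\big),\qquad|x-x'|\leq1.
$$
The reciprocals of the $d+1$ exponents add up to $(d+2)/(\frac74d)<1$. So the Kolmogorov theorem \cite[Theorem 1.4.1]{Ku}, for fields with values in $C([0,T],\R^d)$, gives a continuous modification.

Under the additional assumption, the $X^{x,n}_{s,t}$ obey the same estimate uniformly in $n$. Their local moduli of continuity are then uniformly small in probability. Together with the convergence at each $(s,x)$ from (ii), this gives locally uniform convergence in probability.
\end{proof}

\section{Proof of Theorem \ref{thm2}(\textit{i}): the constant $4$ is sharp}

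The notation introduced in this section and the next is local to each of them.

\subsection{Stretching and folding in the plane}

\begin{lemma}\label{plane}
Let $0<\varepsilon<1$ and $C_0>0$. There exist $S>1$ and a smooth field $b:\R\times\R^2\to\R^2$ that is $S$-periodic in $s$, vanishes for $s\in[0,1]$ and for large $|y|$, satisfies $|\nabla_yb|\leq1+2\varepsilon$, and has the following property. Let $B$ be a planar Brownian motion in a filtration $(\F_s)_{s\in\R}$. Let
\begin{equation}\label{limsde}
dy_s=(b(s,y_s)-y_s)ds+dB_s\quad\text{on }\R,\qquad\sup_s\E|y_s|^2<\infty,
\end{equation}
and let $\dot M_s=(\nabla_yb(s,y_s)-I)M_s$, $M_0=I$. Then $\E\log|M_Se|\geq C_0$ for every $\F_0$-measurable unit vector $e$.
\end{lemma}

\begin{proof}
\textbf{Step 1: one stage.} We first construct a field without the spatial cutoff. Let $L$ be large, $h\in\,]0,1[$ small, and $s_1:=L+2$. Choose $\alpha\in C_c^\infty(]1,s_1[)$ and $\gamma\in C_c^\infty(]s_1,s_1+h[)$ with
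$$
0\leq\alpha\leq1+\varepsilon,\quad\int\alpha=(1+\varepsilon)L,\qquad0\leq\gamma\leq1,\quad\int\gamma=\frac h2.
$$
On the first stage $0\leq s\leq L+3$ put
$$
b^0(s,y):=\big(\alpha(s)y_1,\ \gamma(s)e^{s_1-s}\sin(e^{s-s_1}y_1)\big).
$$
On the next stage of length $L+3$ interchange the two coordinates, and then continue periodically. Clearly $|\nabla_yb^0|\leq1+\varepsilon$ and $|b^0|\leq2|y|$.

Over the first stage, the linearized equation maps $v$ to $v'$, where
\begin{equation}\label{stage}
v_1'=e^{\varepsilon L-3}v_1,\qquad v_2'=e^{-L-3}v_2+\zeta v_1',\qquad\zeta:=\int\gamma(s)\cos(e^{s-s_1}y_1(s))\,ds.
\end{equation}
On the support of $\gamma$ we have $e^{s-s_1}y_1(s)=y_1(s_1)+G_s$, where $G_s=\int_{s_1}^se^{\tau-s_1}dB_1(\tau)$. Thus
$$
\zeta={\rm Re}\,(e^{iy_1(s_1)}\Xi),\qquad\Xi:=\int\gamma(s)e^{iG_s}ds,
$$
and $\Xi$ is independent of $\F_{s_1}$. Fix $h$ so small that $\sup_{[s_1,s_1+h]}|G|\leq1$, and hence $|\Xi|\geq h/4$, with probability at least $1-\varepsilon/20$.

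Given $\F_0$, the variable $y_1(s_1)$ is Gaussian with variance at least $1/3$. So its density modulo $2\pi$ is bounded by an absolute constant. Therefore
$$
\sup_{c\in\R}\PP(|\zeta+c|\leq\delta\mid\F_0)\leq\frac\varepsilon{20}+C\sqrt{\delta/h}\leq\frac\varepsilon{10}
$$
for some $\delta\in\,]0,1[$ that does not depend on $L$. By \eqref{stage}, for every $\F_0$-measurable $v$, with probability at least $1-\varepsilon/10$ we have $|v_2'|\geq\delta|v_1'|$, and so $|v_2'|\geq\frac\delta2|v'|$.

\textbf{Step 2: many stages.} The following stage stretches the second coordinate. On the event just described, it multiplies the length of the vector by at least $\frac\delta2e^{\varepsilon L-3}$. In any case a stage multiplies lengths by at least $\frac12e^{-L-3}$, since $|\zeta|\leq1$. So, in each stage after the first, the expected increment of the logarithm of the length is at least
$$
\Big(1-\frac\varepsilon{10}\Big)\varepsilon L-\frac{\varepsilon L}{10}-3+\log\frac\delta2.
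$$
Fix $L$ so that this exceeds $1$. Let $S:=2k(L+3)$ with $k$ large. Then, for the field $b^0$ and any initial value $y_0$,
$$
\E\log|M_Se|\geq2k-1-(L+4)\geq C_0+1.
$$

\textbf{Step 3: the cutoff.} Take $\chi\in C_c^\infty(\R^2)$ with $0\leq\chi\leq1$, $\chi=1$ on the unit disc and $|y||\nabla\chi|\leq\varepsilon/2$. Put $b:=\chi(y/R)b^0$. Then $|\nabla_yb|\leq1+2\varepsilon$.

Let $y$ satisfy \eqref{limsde}. For each coordinate,
$$
\frac d{ds}\E y_i^2\leq(2\alpha_i+\gamma_i-2)\E y_i^2+2,
$$
where $\alpha_i$, $\gamma_i$ are the periodic copies of $\alpha$, $\gamma$ that occur in $b^0_i$. The integral of the coefficient over two stages is at most $4L+1-4(L+3)<0$. Iterating from $s=-\infty$, we bound $\E|y_0|^2$ independently of $R$.

Consequently, the solution for $b^0$ started at $y_0$ leaves the disc of radius $R$ before time $S$ with probability $O(R^{-2})$. If it does not leave, the matrices $M_S$ for $b$ and for $b^0$ coincide. For both fields $|\log|M_Se||\leq4S$. So the lemma holds for large $R$.
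\end{proof}

There is an absolute constant $c_*$ such that every Gaussian vector $G$ in the plane, centred or not, satisfies
\begin{equation}\label{gauss}
\E\log|G|\geq\tfrac12\log\E|G|^2-c_*.
\end{equation}
Indeed, it suffices to consider the coordinate with the larger second moment. We fix $b$ and $S$ from Lemma \ref{plane} with $C_0:=c_*+1$. Constants below may depend on $b$, but not on the dimension.

\subsection{The diffusion matrix}
Let $d=3n$, and write $x=(x^1,x^2,x^3)$ with $x^i\in\R^n$. Identify $\R^2$ isometrically with $H:=\{y\in\R^3:y_1+y_2+y_3=0\}$, and let $P$ be the orthogonal projection of $\R^3$ onto $H$. Define
$$
m(x):=\frac{|x|^2}d,\qquad q(x):=\frac1{2\sqrt n}P\big(|x^1|^2,|x^2|^2,|x^3|^2\big),\qquad\beta(x):=b\Big(\log m(x),\frac{q(x)}{m(x)}\Big)\in H,
$$
with $\beta(0):=0$. For large $n$ put
\begin{equation}\label{example}
\sigma(x):={\rm diag}(f_1I_n,f_2I_n,f_3I_n),\qquad f_i:=\Big(1+\frac{2\beta_i(x)}{\sqrt n}\Big)^{1/2}.
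\end{equation}
Then $f_i=1+O(n^{-1/2})$, $\tr a=d$ and $\sigma(e^{S/2}x)=\sigma(x)$.

On the support of $\beta$ the ratio $q/m$ is bounded. So there
$$|x^i|^2=nm+2\sqrt n\,q_i=nm(1+O(n^{-1/2})),$$
and the operator norm of $\nabla q$ is at most $\sqrt m\,(1+O(n^{-1/2}))$. Also, $|\nabla m|=2\sqrt{m/d}$. It follows that
$$
|\nabla\sigma|^2=\sum_i\frac{|\nabla\beta_i|^2}{f_i^2}\leq\big(1+2\varepsilon+O(n^{-1/2})\big)^2\frac d{|x|^2}.
$$
By Hardy's inequality, \eqref{ell} and \eqref{fb} hold with $g=0$ and $d\nu/\kappa=4(1+2\varepsilon)^2+O(n^{-1/2})$. In particular, uniqueness in law holds for large $n$, by Theorem \ref{thm1}(i).

Since $\varepsilon$ is arbitrary, it remains to exclude strong solutions from the origin for large $n$. For general $d$ we then take $n=\lfloor d/3\rfloor$ and the matrix $\sigma\oplus I$. It has the same form-bound. By Lemma \ref{discard}, a strong solution for $\sigma\oplus I$ would give one for $\sigma$.

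\subsection{There is no strong solution}
Suppose that, for infinitely many $n$, there is a strong solution $X$ from the origin. By scaling and uniqueness, it is then strong on $[0,\infty[$.

\textbf{Step 1: self-similar variables.} For $t=e^s$ put
$$
u_s:=\frac{X_t}{\sqrt{nt}},\qquad m_s:=\frac{m(X_t)}t,\qquad q_s:=\frac{q(X_t)}t,\qquad\beta_s:=\beta(X_t)=b\Big(s+\log m_s,\frac{q_s}{m_s}\Big).
$$
Then $|u^i|^2=m+2q_i/\sqrt n$. Let $\tilde W$ be the Brownian motion in the time $s$ given by $d\tilde W_s=t^{-1/2}dW_t$, and put $dB_i:=f_iu^i\cdot d\tilde W^i$. It\^o's formula gives, for $s\in\R$,
\begin{equation}\label{selfsim}
\begin{gathered}
du^i=-\tfrac12u^ids+n^{-1/2}f_i\,d\tilde W^i,\qquad dq=(\beta-q)ds+P\,dB,\\
dm=(1-m)ds+\tfrac2{3\sqrt n}\textstyle\sum_idB_i.
\end{gathered}
\end{equation}
We have $\E m_s=1$. For fixed $n$, all moments of $u_s$ are bounded in $s$, so the last two equations can be integrated from $-\infty$. On each interval $J$ of fixed length, this gives
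\begin{equation}\label{mq}
\E\sup_J|q|^2\leq C,\qquad\E\sup_J|m-1|^2\leq C/n.
\end{equation}

Since $d[m]\leq Cn^{-1}m\,ds$, for large $n$ the function $F(s):=\E(m_s+\delta)^{-4}$ satisfies $F'\leq4F-3F^{5/4}$. It is bounded on $\R$, which forces $F\leq(4/3)^4$. Letting $\delta\downarrow0$, we get
\begin{equation}\label{Gam}
\sup_s\E\Gamma_s^4\leq C,\qquad\Gamma:=1+m^{-1}.
\end{equation}

\textbf{Step 2: a second solution.} By \eqref{kr}, $X_{t_0}$ has a density for some $t_0\in\,]0,1[$. Resample the increments of $W$ on $[0,t_0]$ independently, and keep the later increments. Let $X'$ be the strong solution driven by the new Brownian motion. Then $X'_{t_0}\neq X_{t_0}$ a.s. For $t=e^{kS}$, scaling and the martingale convergence theorem give
\begin{equation}\label{sync}
t^{-1}\E|X_t-X_t'|^2=2\,\E\big|X_1-\E[X_1\mid W_\tau-W_{t_0/t},\ \tau\geq t_0/t]\big|^2\to0\qquad(k\to\infty).
\end{equation}
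This is the consequence of strong existence that we will contradict.

Mark by primes the quantities built from $X'$, and put
$$
z:=u'-u,\qquad v:=q'-q,\qquad\mu:=m'-m,\qquad N:=(|v|^2+|z|^2)^{1/2}.
$$
For $s\geq\log t_0$, with $dD_i:=(f_i'z^i+(f_i'-f_i)u^i)\cdot d\tilde W^i$, we have
\begin{equation}\label{diff}
\begin{gathered}
dz^i=-\tfrac12z^ids+n^{-1/2}(f_i'-f_i)\,d\tilde W^i,\qquad dv=(\beta'-\beta-v)ds+P\,dD,\\
d\mu=-\mu\,ds+\tfrac2{3\sqrt n}\textstyle\sum_idD_i.
\end{gathered}
\end{equation}
The gradient of $(m,q)\mapsto b(s+\log m,q/m)$ is at most $C/m$. If $|z|\leq|u|/2$, then $m'\geq m/4$ and $|\mu|\leq C\sqrt m\,|z|$, so
$$|\beta'-\beta|\leq C(m^{-1}|v|+m^{-1/2}|z|).$$
If $|z|>|u|/2$, this bound holds because $b$ is bounded. Hence
\begin{equation}\label{coef}
|\beta'-\beta|\leq C\Gamma N,\qquad|f_i'-f_i|(1+|u|)\leq Cn^{-1/2}\Gamma N.
\end{equation}
By It\^o's formula, the drift and the rate of quadratic variation of $\log N$ are at most $C\Gamma^2$ in absolute value. In view of \eqref{Gam}, $N$ never vanishes, and
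\begin{equation}\label{logN}
\E\sup_{s\leq\tau\leq s+L}\Big|\log\frac{N_\tau}{N_s}\Big|^2\leq C_L\qquad\text{for all }s\geq\log t_0,\ L>0.
\end{equation}

For fixed $n$, \eqref{sync} shows that $N_{kS}\to0$ in probability. By \eqref{logN}, the variables $k^{-1}\log(N_{kS}/N_0)$ are bounded in $L^2$. So the upper limit of their expectations is at most $0$. We can therefore choose $k=k_n\geq n$ such that
\begin{equation}\label{window}
\E\log\frac{N_{(k+1)S}}{N_{kS}}\leq\frac1n,\qquad\PP\Big(N_{kS}>\frac1n\Big)\leq\frac1n.
\end{equation}
From now on we shift time so that $k_nS$ becomes $0$. The equations do not change, because $b$ is periodic.

\textbf{Step 3: the limit $n\to\infty$.} Below, $o(1)$ denotes a process that tends to zero in probability, locally uniformly in $s\in\R$, and $o(N_0):=N_0\,o(1)$. By \eqref{logN}, $N_s/N_0$ is locally uniformly bounded in probability. By \eqref{window} and \eqref{mq}, $N=o(1)$ and $m=1+o(1)$.

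By \eqref{coef}, the martingales in the equations for $z$ and $\mu$ have rates of quadratic variation at most $C\Gamma^2N^2/n$. On $[-L,L]$, divide them by $N_{-L}$; they then tend to zero in probability. Hence
$$
z_s=e^{-s/2}z_0+o(N_0),\qquad\mu_s=e^{-s}\mu_0+o(N_0).
$$
On the other hand, $|\mu_s|\leq\frac13|z_s|(2|u_s|+|z_s|)\leq2|z_s|$ with probability tending to $1$. Taking $s=-L$, we get $|\mu_0|\leq2e^{-L/2}N_0+o(N_0)$ for every $L$. Therefore $\mu=o(N_0)$. This has two consequences:
$$
\beta'-\beta=\nabla_yb(s,q)v+o(N_0),\qquad2u^i\cdot z^i=\mu+\frac{2v_i}{\sqrt n}-|z^i|^2=o(N_0).
$$
Put $w_i:=|z^i_0|/N_0$ and, for $s\geq0$, $\bar D:=(D-D_0)/N_0$. Martingales with different indices $i$ are orthogonal, and
$$
d[B_i]=(1+o(1))ds,\qquad d[\bar D_i]=(w_i^2e^{-s}+o(1))ds,\qquad d[B_i,\bar D_i]=o(1)ds.
$$

The processes $(q,B-B_0)$ on $\R$, the processes $(v/N_0,\bar D)$ on $[0,S]$ and the vectors $w$ are thus tight. Along a subsequence they converge jointly in law. Denote the limit by $(y,B,\bar v,\bar D,w)$. Let $\F_s$ be its filtration, with $w$ included from time $0$ on.

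The limits $B$ and $\bar D$ are continuous local martingales with the limiting brackets. By L\'evy's theorem, $B$ is a Brownian motion in $\R^3$. Moreover, given $\F_0$, the $\bar D_i$ are independent Gaussian martingales, independent of $B$, with $d[\bar D_i]=w_i^2e^{-s}ds$. The process $y$ satisfies \eqref{limsde}, driven by $PB$, and
$$
d\bar v=(\nabla_yb(s,y)-I)\bar v\,ds+P\,d\bar D,\qquad|\bar v_0|^2+|w|^2=1.
$$
Finally, $N_S/N_0$ converges in law to $(|\bar v_S|^2+e^{-S}|w|^2)^{1/2}$. Its logarithm is uniformly integrable by \eqref{logN}. So \eqref{window} implies
\begin{equation}\label{neg}
\E\log|\bar v_S|\leq0.
\end{equation}

\textbf{Step 4: contradiction.} Given $\F_0$ and $B$, the vector $\bar v_S$ is Gaussian. Let $\mathbf e_i$ be the standard basis of $\R^3$. Since $b=0$ for $s\in[0,1]$, we have $M_s=e^{-s}I$ there. Hence
\begin{align*}
\E[|\bar v_S|^2\mid\F_0,B]&=|M_S\bar v_0|^2+\sum_iw_i^2\int_0^Se^{-s}|M_SM_s^{-1}P\mathbf e_i|^2ds\\
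&\geq|M_S\bar v_0|^2+\frac32\sum_iw_i^2|M_SP\mathbf e_i|^2.
\end{align*}
Here $|P\mathbf e_i|^2=\frac23$, and one of the four numbers $|\bar v_0|^2,w_1^2,w_2^2,w_3^2$ is at least $\frac14$. So the right-hand side is at least $\frac14|M_Se|^2$ for some $\F_0$-measurable unit vector $e\in H$. By \eqref{gauss} and Lemma \ref{plane},
$$
\E\log|\bar v_S|\geq C_0-\log2-c_*>0.
$$
This contradicts \eqref{neg}. \qed

\section{Proof of Theorem \ref{thm2}(\textit{ii}): the order $d^{-2}$ is sharp}

\textbf{Step 1: the equation.} Let $k:=\lfloor(d-3)/2\rfloor$, and write
$$x=(y,z,x',x'')\in\R\times\R^k\times\R^k\times\R^{d-2k-1}.$$
Split $W=(W^y,W^z,W',W'')$ in the same way, and let $U$ consist of the first two components of $W''$. For integers $n\leq0$ put
$$
t_n:=4^{n/k},\qquad h:=4^{1/k}-1,\qquad\text{so that }t_{n+1}=(1+h)t_n,\quad h\leq3/k.
$$
Let $j(n)\in\{1,\dots,k\}$ be congruent to $n$ modulo $k$. Fix smooth functions $\beta,\psi$ with values in $[0,1]$ such that $\beta\in C_c^\infty(]0,1[)$, $\int\beta^2\geq\frac12$, $\psi=1$ on $[0,2]$ and $\psi=0$ on $[3,\infty[$. Put $E(\phi):=(\cos\phi,\sin\phi)$.

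The coordinates $z,x',x''$ move as the Brownian motions $W^z,W',W''$. For $t\in[t_n,t_{n+1}[$, $n<0$, the remaining coordinate satisfies
\begin{equation}\label{flow_ex}
dy=dW^y+8\sqrt h\,\beta\Big(\frac{t-t_n}{ht_n}\Big)\psi\Big(\frac{|x'|^2}{kt_n}\Big)E\Big(\frac{y+z_{j(n)}}{\sqrt{t_n}}\Big)\cdot dU.
\end{equation}
For $t\notin\,]0,1[$ we set $\sigma=I$. For large $d$, \eqref{ell} holds with $\kappa=\frac14$. With absolute constants,
$$
|\nabla\sigma|^2\leq\frac{Ch}{t_n}\mathbf 1_{\{|x'|^2\leq3kt_n\}}\leq\frac{C'}{|x'|^2}.
$$
Hardy's inequality in $\R^k$ gives \eqref{fb} with $g=0$ and $\nu\leq C_1\kappa/d^2$. Also,
$$|\partial_t\sigma|\leq C_dt^{-1}\mathbf 1_{\{|x'|^2\leq3kt,\ 0<t<1\}},$$
which gives ($\mathbf H$) with $\gamma=1$ when $k\geq4$. For large $d$, Theorem \ref{thm1}(ii) applies, so solutions are strong and pathwise unique.

\textbf{Step 2: the initial point as a control.} Fix $n_0<0$. For $\omega=(\omega_{n_0},\dots,\omega_{-1})$ with $\omega_n\in\{0,1\}$, put
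$$
z(\omega):=\pi\sum_{n=n_0}^{-1}\omega_n\sqrt{t_n}\,\mathbf e_{j(n)}\in\R^k.
$$
These finitely many points lie in a ball that does not depend on $n_0$. Start two solutions at time $0$, from $(0,z(\omega),0,0)$ and from $(\sqrt{t_{n_0}},z(\omega),0,0)$. Let $D_t(\omega)$ be the $y$-coordinate of the second minus that of the first. If $x\mapsto X^x_{0,1}$ had a continuous modification, then
\begin{equation}\label{cont}
\max_\omega|D_1(\omega)|\to0\quad\text{in probability as }n_0\to-\infty.
\end{equation}

Changing $\omega_n$ shifts the phase in \eqref{flow_ex} by $2^i\pi$ on the interval with index $n-ik$, $i\geq0$. So it does not affect the $y$-coordinates before time $t_n$, and it reverses the sign of the coefficient of $dU$ on $[t_n,t_{n+1}[$. We choose the $\omega_n$ successively, depending on the noise, so as to maximize $D_{t_{n+1}}$. Put $\Delta_n:=D_{t_n}/\sqrt{t_n}$ for this choice. Then $\Delta_n$ is measurable with respect to $\mathcal H_n$, the $\sigma$-algebra generated by $\F^W_{0,t_n}$ and the whole path of $W'$.

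The variable $\Delta_{n_0}$ has mean $1$ and variance at most $256h$. So the event $\Omega_0:=\{\Delta_{n_0}\geq\frac12\}$ has probability at least $\frac12$ for large $d$. We work on $\Omega_0$.

\textbf{Step 3: one interval.} Call $n$ good if $|W'_t|^2\leq2kt_n$ on $[t_n,t_{n+1}]$. Put $\gamma_n:=e^{-h}$ if $n$ is good and $\gamma_n:=e^h$ otherwise. We claim that, for large $d$,
\begin{equation}\label{drift}
\E[\Delta_{n+1}^{-1}\mid\mathcal H_n]\leq\gamma_n\Delta_n^{-1}+2.
\end{equation}
Condition on $\mathcal H_n$, and rescale so that $t_n=1$. For the two choices of $\omega_n$ we have, on $[1,1+h]$,
$$
dD^\pm=\pm8\sqrt h\,D^\pm G^\pm\cdot dU,\qquad G^\pm:=\beta\psi\int_0^1E'(\phi^\pm+uD^\pm)\,du.
$$
Here $\phi^\pm$ is the phase of the first solution, without the shift by $\pi$, so that $\phi^+_1=\phi^-_1$. Since $|G^\pm|\leq1$, the processes $D^\pm$ stay positive and $\E(D_1/D^\pm_{1+h})\leq e^{64h^2}$. Taking into account the normalizing factor $\sqrt{1+h}$, we get $\E[\Delta_{n+1}^{-1}\mid\mathcal H_n]\leq e^h\Delta_n^{-1}$. This proves \eqref{drift} unless $n$ is good and $\Delta_n\leq1$.

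In the remaining case $\psi=1$, and $\phi^\pm$, $D^\pm$ change by $O(\sqrt h)$ in $L^2$ over the interval. Hence $G^\pm=\beta G_0+O(\sqrt h)$ in $L^2$, where the vector $G_0$ is the same for both signs and
$$|G_0|=\frac{\sin(D_1/2)}{D_1/2}\geq\frac12.$$
Expanding the stochastic exponential, we get
$$
\frac{D_1}{D^\pm_{1+h}}=1\mp8\sqrt h\,G_0\cdot\int\beta\,dU+O(h^{3/2})\quad\text{in }L^1,
$$
with absolute constants. The middle term is a centred Gaussian variable with standard deviation at least $2\sqrt2\,h$. Its expected absolute value therefore exceeds $2h$. Consequently,
$$
\Delta_n\,\E[\Delta_{n+1}^{-1}\mid\mathcal H_n]=\sqrt{1+h}\ \E\min_\pm\frac{D_1}{D^\pm_{1+h}}\leq\sqrt{1+h}\,(1-2h+Ch^{3/2})\leq e^{-h}.
$$
This proves \eqref{drift}.

\textbf{Step 4: conclusion.} By Brownian scaling, the sequence $(\gamma_n)$ is stationary and ergodic. For large $d$, an index is good with probability greater than $\frac12$. By the ergodic theorem,
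$$
\Xi:=\sum_{l\leq0}\ \prod_{n=l}^{-1}\gamma_n<\infty\quad\text{a.s.}
$$
Iterating \eqref{drift}, we obtain $\E[\mathbf 1_{\Omega_0}\Delta_0^{-1}\mid W']\leq2\Xi$. Thus, for all $c,L>0$,
$$
\PP(\Delta_0\geq c)\geq\tfrac12-\PP(\Xi>L)-2Lc.
$$
The right-hand side exceeds $\frac14$ for suitable $L$ and $c$ that do not depend on $n_0$. Since $\Delta_0\leq\max_\omega|D_1(\omega)|$, this contradicts \eqref{cont}. \qed

\appendix

\section{A matrix inequality}

The following lemma is related to the Hilbert--Schmidt inequality of Araki and Yamagami \cite{AY}. Applied to $\Sigma^\theta$ in each spatial direction, it gives \eqref{root}.

\begin{lemma}\label{matrix}
Let $\Sigma$ be a $C^1$ function of one real variable with values in the Hilbert--Schmidt operators from $\ell^2$ to $\R^d$, such that $a=\Sigma\Sigma^\top\geq I$. Let $0<\delta\leq\frac12$ and $u:=(a-(1-\delta)I)^{1/2}$. Then $|\dot u|^2\leq\delta^{-1}|\dot\Sigma|^2$.
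\end{lemma}

\begin{proof}
At a given point, choose an orthonormal basis of $\R^d$ in which $a={\rm diag}(s_i^2)$. Then $u={\rm diag}(u_i)$ with $u_i^2=s_i^2-1+\delta\geq\delta$. The rows of $\Sigma$ are $s_i\xi_i$, where the $\xi_i\in\ell^2$ are orthonormal. Let $H_{ij}$ be the inner product of the $i$-th row of $\dot\Sigma$ with $\xi_j$. By Bessel's inequality, $|H|\leq|\dot\Sigma|$.

The identity $u\dot u+\dot uu=\dot a$ reads $(u_i+u_j)\dot u_{ij}=s_jH_{ij}+s_iH_{ji}$. Since $u_iu_j\geq\delta$ and $\delta\leq\frac12$,
$$
\frac{s_i^2+s_j^2}{(u_i+u_j)^2}=1+\frac{2-2\delta-2u_iu_j}{(u_i+u_j)^2}\leq1+\frac{2-4\delta}{4\delta}=\frac1{2\delta}.
$$
By the Cauchy--Schwarz inequality, $\dot u_{ij}^2\leq(2\delta)^{-1}(H_{ij}^2+H_{ji}^2)$. Sum over $i$ and $j$.
\end{proof}

\end{document}
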